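# A short proof of Griffiths' characterization of multivariate Poisson Lancaster distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths determined which diagonal series in multivariate Poisson–Charlier polynomials are nonnegative, when the underlying basis has the hypergroup property. We prove his theorem by applying the kernel to the generating function of the polynomials, rather than to one polynomial at a time. Sufficiency becomes a linear substitution. For necessity, one step from a shifted Poisson law has an exact generating function, from which the characteristic function of the mixing law can be read off. The same argument gives the characterization without the hypergroup property.

## 1. The theorem

Fix $\mu\in(0,\infty)^d$ and put $p=\mu/|\mu|$, where $|v|=\sum_k v_k$ for $v\ge0$. We use the multi-index notation $s^x=\prod_k s_k^{x_k}$ and $n!=\prod_j n_j!$. The vectors $\mu,\nu,v,\xi,\lambda$ and the unit vectors $e_k$ are rows, while $g,s,w,z,\theta,\mathbf 1$ are columns. Let $P_\nu$ be the law on $\mathbb N^d$ of independent Poisson variables with means $\nu_k$. Write $E_\nu f=\sum_xP_\nu(x)f(x)$ and $L^2=L^2(P_\mu)$.

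Let $U$ be a real $d\times d$ matrix whose columns $u^{(0)}=\mathbf 1,u^{(1)},\dots,u^{(d-1)}$ satisfy
$$\sum_{k=1}^d p_ku_k^{(j)}u_k^{(j')}=a_j\delta_{jj'},\qquad a_j>0 .$$
Thus $(U^{-1})_{jl}=p_lu_l^{(j)}/a_j$. The basis has the *hypergroup property* if, for all indices,
$$u_d^{(j)}=1\qquad\text{and}\qquad \mathfrak s(k,l,r):=\sum_{j=0}^{d-1}a_j^{-1}u_k^{(j)}u_l^{(j)}u_r^{(j)}\ge0. \tag{H}$$

The Poisson–Charlier polynomials $C_n$, with $n=(n_0,\dots,n_{d-1})\in\mathbb N^d$, are defined by
$$G_w(x):=e^{-\mu Uw}(\mathbf 1+Uw)^x=\sum_nC_n(x)\,w^n,\qquad w\in\mathbb C^d. \tag{1}$$
They are orthogonal in $L^2$, as we check in (4). For a bounded real sequence $(\rho_n)$ with $\rho_0=1$, put
$$K(x,y)=P_\mu(y)\sum_n\rho_n\frac{C_n(x)C_n(y)}{\|C_n\|^2}. \tag{2}$$
The series converges absolutely, since Bessel's inequality gives $\sum_nC_n(x)^2/\|C_n\|^2\le1/P_\mu(x)$. The *Lancaster series* is $P_\mu(x)K(x,y)$.

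**Theorem 1** (Griffiths [G, Theorem 3]). *Assume* (H). *Then $K\ge0$ if and only if*
$$\rho_n=\mathbb E\,(\xi U)^n=\mathbb E\prod_{j=0}^{d-1}\Big(\sum_{k=1}^d\xi_ku_k^{(j)}\Big)^{n_j}\quad\text{for all }n, \tag{3}$$
*for some random vector $\xi$ in the simplex $\Delta=\{\xi\ge0:|\xi|\le1\}$. In that case $P_\mu(x)K(x,y)$ is a probability distribution with both marginals $P_\mu$.*

This is the result that [G] singles out as its most important theorem. Three points match our statement to his.

- His polynomials are $(-1)^{n_0}|\mu|^{-|n|}C_n$, and these constants cancel in (2).
- His $\rho_n$ are correlation coefficients, hence bounded. Section 4 shows that boundedness cannot simply be omitted.
- The summation ranges in (H) and (3) are misprinted in the arXiv text. We give the ranges that his argument uses.

### Previous work

The case $d=1$ is classical; see Koudou [K] and the survey [L]. Necessity there comes from the leading-coefficient method of Sarmanov–Bratoeva [SB] and Tyan–Thomas [TT]. For general $d$, the only proof I know is that of [G]. It has four ingredients:

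1. a description of the leading term of $C_n$, obtained by factoring $C_n$ through multivariate Krawtchouk polynomials;
2. asymptotics of all conditional moments, followed by extraction of a subsequential limit law and passage of the moments to that limit;
3. a formula for the transform of each $C_n$;
4. summation of the bilinear series of these transforms, and its rearrangement into a probability generating function in $2d$ variables.

### What is new

The proof below replaces these four ingredients by the single identity (5). Sufficiency is a substitution in that identity. Necessity comes from averaging it against a Poisson law, which gives an exact formula with no lower-order terms to control. The argument also removes the hypothesis (H) (Theorem 2), an extension which to my knowledge is new.

I keep from [G] the standard orthogonality computation, the idea of finding $\xi$ by starting far out in the direction $e_d$, and the last line giving $|\xi|\le1$. The substitution is the familiar action of second quantization on Poisson exponentials; see Surgailis [S].

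No result of these papers is assumed. Beyond elementary analysis, we use two textbook facts [F, Chapter XV].

- **Lévy's continuity theorem.** If the characteristic functions of random vectors converge pointwise to a function continuous at $0$, then the vectors converge in law to a vector with that characteristic function.
- **Moments.** If a characteristic function $\varphi$ is smooth, then all moments exist, and the moment of order $n$ is $i^{-|n|}\partial^n\varphi(0)$.

## 2. Proof of Theorem 1

### The identity

The Poisson formula $E_\nu(\mathbf 1+g)^x=e^{\nu g}$ gives, for $v\ge0$,
$$E_{\mu+v}G_w=e^{vUw},\qquad E_\mu[G_wG_z]=e^{\sum_k\mu_k(Uw)_k(Uz)_k}=e^{|\mu|\sum_ja_jw_jz_j}.$$
We may compare coefficients, because $\sum_n|C_n(x)w^n|$ grows at most exponentially in $|x|$. Hence
$$E_{\mu+v}C_n=\frac{(vU)^n}{n!},\qquad E_\mu[C_mC_n]=\delta_{mn}\frac{|\mu|^{|n|}a^n}{n!}. \tag{4}$$
By the second formula, the series (1) converges in $L^2$, and $f\mapsto\sum_n\rho_nE_\mu[fC_n]\,C_n/\|C_n\|^2$ is a bounded operator on $L^2$. Its matrix is (2), so it is the operator $Kf(x)=\sum_yK(x,y)f(y)$. Therefore, in $L^2$ and hence pointwise,
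$$\boxed{\,KG_w=\sum_n\rho_nC_nw^n.\,} \tag{5}$$
At $w=0$ this says that the rows of $K$ sum to $1$. Since $P_\mu(x)K(x,y)$ is symmetric, the last assertion of the theorem follows.

### Sufficiency

Fix $\xi\in\Delta$, and put $\lambda=\xi U$ and $A=U\operatorname{diag}(\lambda)U^{-1}$. Then
$$A_{kl}=p_l\sum_r\xi_r\,\mathfrak s(k,l,r)\ge0,\qquad A\mathbf 1=\lambda_0\mathbf 1,\qquad \mu A=\lambda_0\mu,\qquad \lambda_0=|\xi|\le1 .$$
So $A$ is substochastic, and its eigenvalues satisfy $|\lambda_j|\le1$.

For $\rho_n=\lambda^n$, the right side of (5) is just (1) with $Uw$ replaced by $AUw$. Writing $s=\mathbf 1+Uw$, identity (5) reads
$$\sum_yK(x,y)s^y=e^{(1-\lambda_0)\mu(s-\mathbf 1)}\big((1-\lambda_0)\mathbf 1+As\big)^x. \tag{6}$$
The right side has nonnegative Taylor coefficients in $s$, so $K\ge0$. For random $\xi$, average (2) over $\xi$, using $|\lambda^n|\le1$ and absolute convergence.

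### Necessity

Suppose $K\ge0$, so that $K$ is a Markov kernel. Define the entire function
$$R(w)=\sum_n\rho_n\frac{w^n}{n!}.$$
For $t>0$, let $Y_t$ be the result of one step of $K$ from the initial law $P_{\mu+te_d}$. The density of this law with respect to $P_\mu$ is $e^{-t}(1+t/\mu_d)^{x_d}$, which lies in $L^2$. Hence $\mathbb E|G_w(Y_t)|=E_{\mu+te_d}K|G_w|$ is finite, and (5) may be averaged term by term. By (4) and $e_dU=(1,\dots,1)$, we get $\mathbb E\,G_w(Y_t)=R(tw)$. With $g=Uw$, this is
$$\mathbb E\,(\mathbf 1+g)^{Y_t}=e^{\mu g}\,R(tU^{-1}g),\qquad g\in\mathbb C^d. \tag{7}$$

Take $g_k=e^{i\theta_k/t}-1$ with $\theta\in\mathbb R^d$. As $t\to\infty$ we have $g\to0$ and $tg\to i\theta$, so
$$\mathbb E\,e^{i\theta\cdot Y_t/t}\longrightarrow R(iU^{-1}\theta).$$
By Lévy's theorem, $Y_t/t$ converges in law to a vector $\xi$, and $\xi\ge0$ because $Y_t\ge0$. The characteristic function of $\xi U$ is $R(iw)$, so its moments are the $\rho_n$. This is (3). Finally, $\mathbb E|\xi|^k=\rho_{(k,0,\dots,0)}$ is bounded in $k$, so $|\xi|\le1$ almost surely. ∎

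**Remark.** Formula (6) also identifies the Markov chain that Griffiths describes after his theorem [G, Remarks 6 and 7]. Each particle of type $k$ independently dies with probability $1-|\xi|$ or takes type $l$ with probability $A_{kl}$. New particles arrive with law $P_{(1-|\xi|)\mu}$.

## 3. Removing the hypergroup hypothesis

Now drop both parts of (H). Put $A_\lambda=U\operatorname{diag}(\lambda)U^{-1}$ and
$$\Lambda=\{\lambda\in\mathbb R^d:\ A_\lambda\ge0\text{ entrywise},\ \lambda_0\le1\}.$$
These conditions say that $A_\lambda$ is substochastic, so $\Lambda$ is a polytope contained in $[-1,1]^d$.

**Theorem 2.** *For any orthogonal basis $U$ as in Section 1, $K\ge0$ if and only if $\rho_n=\mathbb E\,\lambda^n$ for all $n$, for some random vector $\lambda$ in $\Lambda$. The law of $\lambda$ is unique.*

*Proof.* The sufficiency argument used (H) only to show that $\lambda\in\Lambda$, so it applies unchanged.

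Conversely, let $K\ge0$. For $v\ge0$ put $D_v=\operatorname{diag}(vU)$, and run the necessity argument from $P_{\mu+tv}$. It gives a random vector $\xi_v\ge0$ such that $\xi_vU$ has characteristic function $R(iD_vw)$.

Some $D_v$ is invertible, because $d$ hyperplanes cannot cover the positive orthant. Rescaling coordinates shows that $R(iw)$ is the characteristic function of a random vector $\lambda$. Hence $\rho_n=\mathbb E\lambda^n$.

For every $v\ge0$, the vector $vA_\lambda U=\lambda D_v$ has the same characteristic function as $\xi_vU$. So $vA_\lambda$ has the law of $\xi_v$ and is nonnegative almost surely. Taking $v=e_1,\dots,e_d$ gives $A_\lambda\ge0$ almost surely. The even moments of $\lambda_0$ are bounded, so $\lambda_0\le1$ almost surely. Uniqueness holds because a compactly supported law is determined by its moments. ∎

For nonrandom $\lambda$, this is a finite-state form of Surgailis's criterion [S] for a second-quantized operator to be Markov.

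Under (H) we have $\Lambda=\Delta U$. One inclusion was shown in Section 2, and the other follows from $\lambda=(e_dA_\lambda)U$. So the role of (H) is to identify $\Lambda$ with a simplex. In general it is not one. For example, take $d=3$, $p$ uniform, $u^{(1)}=(1,0,-1)^T$ and $u^{(2)}=(1,-2,1)^T$. Then
$$\Lambda=\{\lambda:\ \lambda_0\le1,\ \ -\lambda_0/2\le\lambda_2\le\lambda_0,\ \ 3|\lambda_1|\le2\lambda_0+\lambda_2\},$$
which is a pyramid over a trapezoid.

## 4. Why boundedness belongs to the statement

Griffiths poses the problem for correlation sequences, and his proof uses $|\rho_n|\le1$. Assuming only that (2) converges absolutely would make Theorem 1 false, as the following example shows.

For $n=(k,0,\dots,0)$, formula (1) gives $C_n(x)=(-|\mu|)^kq_x(k)/k!$, where $q_x$ is a polynomial in $k$. Let
$$F(\zeta)=\zeta\exp\big(-(1-\zeta)^{-1/2}\big)=\sum_{k\ge1}c_k\zeta^k .$$
This function is smooth on the closed unit disc and vanishes to infinite order at $1$. Hence $\sum_kc_kq(k)$ converges absolutely to $0$ for every polynomial $q$.

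Set $\rho_0=1$ and $\rho_{(k,0,\dots,0)}=k!\,c_k/|\mu|^k$ for $k\ge1$, and let all other $\rho_n$ vanish. Then
$$K(x,y)=P_\mu(y)\Big(1+\sum_{k\ge1}c_kq_x(k)q_y(k)\Big)=P_\mu(y)>0 .$$
But $\rho$ is unbounded, because $F$ is not entire, whereas every sequence of the form (3) is bounded.
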